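\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Attr}{\mathrm{Attr}}

\title{On the duration of finite-time Muller games\\ and the knowledge of the referee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McNaughton asked how a referee can stop an infinite Muller game after finitely
many moves without changing its winner. The best known rule, due to Fearnley and
Zimmermann, takes up to $3^n$ moves on an arena with $n$ vertices. Like
McNaughton's own rule, it looks only at the sequence of visited vertices. We
prove that the optimal duration of such a rule lies between
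$2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$, which determines it up to a
logarithmic factor in the exponent. We also prove that polynomially many moves
suffice if the referee knows either who owns the vertices or what the winning
condition is.
\end{abstract}

\section{Introduction}

\textbf{Muller games.}
In a Muller game, two players push a token forever along the edges of a finite
graph, and the set of vertices visited infinitely often decides who wins. The
B\"uchi, parity, Rabin and Streett conditions are special cases. One of the
players always has a winning strategy~\cite{BL69}, but in general no finite part
of a play tells us who wins that play.

\textbf{Referees.}
McNaughton~\cite{McN00} proposed to add a referee, who watches the play, stops
it at some point and gives a verdict. The referee is sound if the resulting
finite game always has the same winner as the infinite one. When both players
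have positional strategies this is easy: stop when a vertex repeats, and
evaluate the cycle just closed. In Muller games the players need memory, and the
first cycle can be misleading.

McNaughton's solution gives each set $S$ of vertices a score, which counts how
many times the play has gone through all of $S$ since it was last outside $S$.
The play stops when some score reaches $|S|!+1$, and is then evaluated as if $S$
were the set of vertices visited infinitely often. This takes at most
$\prod_{j=1}^n(j!+1)$ moves. The reduction to parity games gives $n\cdot n!+1$
moves. Fearnley and Zimmermann~\cite{FZ12} proved that one may stop at score $3$.
This takes at most $3^n$ moves, and that bound is tight for their rule. We know
of no later improvement, and of no superpolynomial lower bound that applies to
arbitrary rules.

\begin{quote}
Question A: For how many moves must a Muller game be played before a sound
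referee can stop it?
\end{quote}

\textbf{What the referee knows.}
A referee who knows the whole game can solve it and announce the winner before
the first move. The scoring rules are of interest because they use nothing but
the sequence of visited vertices. They ignore the unused edges and the owners of
the vertices, and the winning condition is consulted only once, after the play
has stopped. We call such referees \emph{blind}. Question A is about them, and
it suggests a second question.

\begin{quote}
Question B: Which information about the game allows a referee to stop after
polynomially many moves?
\end{quote}

\paragraph*{Contributions.}
\begin{enumerate}
\item We construct a sound blind referee who stops after
$2^{O(\sqrt n\log n)}$ moves (Theorem~\ref{thm:upper}). As with the scoring
rules, the verdict is a set of vertices. The referee reads the choices of the
players as messages, in which the winner describes how to shrink the arena
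towards a set that is winning for her.

\item We prove that every sound blind referee needs $2^{\Omega(\sqrt n)}$ moves,
even if he is shown the graph in advance (Theorem~\ref{thm:lower}). Together, the
two bounds answer Question A up to a logarithmic factor in the exponent.

\item We show that $O(n^3)$ moves suffice if the referee knows the owners of the
vertices, and that $O(n^4)$ moves suffice if he knows the winning condition
(Propositions~\ref{prop:owners} and~\ref{prop:condition}). So a polynomial
duration is impossible only when both are hidden, which answers Question B.
\end{enumerate}

\textbf{Related work.}
Stopping at the first cycle goes back to Ehrenfeucht and Mycielski~\cite{EM79};
Aminof and Rubin~\cite{AR17} study it in general. Neider, Rabinovich and
Zimmermann~\cite{NRZ14} use scores to reduce Muller games to safety games. Our
upper bounds rest on the analysis of Muller games by traps and attractors due to
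McNaughton~\cite{McN93} and Zielonka~\cite{Zie98}. Grinshpun, Phalitnonkiat,
Rubin and Tarfulea~\cite{GPRT14} turned this analysis into a finite game in which
the players name smaller and smaller traps. In our setting a player can name a
trap only by moving the token, the opponent may keep the token away from her, and
the referee does not know who is speaking. The lower bound uses a form of pointer
chasing~\cite{PS84}, together with the technique of fixing predictable
coordinates that is used in lifting theorems, for instance by G\"o\"os, Pitassi
and Watson~\cite{GPW17}. The only result we use without proof is the determinacy
of Muller games.

\textbf{Structure of this document.}
Section~\ref{sec:def} defines games and referees. Section~\ref{sec:upper}
contains the three upper bounds and Section~\ref{sec:lower} the lower bound.
Section~\ref{sec:concl} sums up and states what remains open.

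\section{Definitions}\label{sec:def}

\textbf{Notations.}
For an infinite sequence $\rho$, the set of elements occurring infinitely often
in it is $\Inf(\rho)$. The subgraph of a graph $G$ induced by a set $U$ is
$G[U]$. Vertices are natural numbers, so vertices and sets of vertices have a
standard order, to which the word ``first'' refers.

\subsection{Games and their subarenas}

An \emph{arena} is a finite non-empty directed graph in which every vertex has a
successor and is owned by Player~0 or Player~1. A \emph{Muller game} consists of
an arena $A$, an initial vertex and a family $\F$ of sets of vertices. The owner
of the current vertex chooses the next edge, and Player~0 wins the infinite play
$\rho$ if and only if $\Inf(\rho)\in\F$. A set is \emph{good} for Player~0 if it
belongs to $\F$, and good for Player~1 otherwise.

From every vertex, exactly one player has a winning strategy~\cite{BL69}. The
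player who has one from the initial vertex is the \emph{winner}. A player
\emph{wins on} an arena if she has a winning strategy from each of its vertices.
If $W\neq\emptyset$ is the set of vertices of $A$ from which a player wins, then
no edge of her opponent leaves $W$, and she wins on $A[W]$.

A \emph{subarena} of a graph is a non-empty set $U$ in which every vertex has a
successor in $U$. The next lemma is a standard part of the arguments
in~\cite{McN93,Zie98}.

\begin{lemma}\label{lem:traps}
Suppose that Player~$w$ wins on an arena $H$ with vertex set $U$.
\begin{enumerate}
\item[(i)] She wins on every arena that is a subgraph of $H$ and in which her
vertices have the same successors as in $H$.
\item[(ii)] If $U$ is not good for her, there is a subarena $U'\subsetneq U$ such
that she wins on $H[U']$ and no vertex of the opponent in $U'$ has a successor in
$U\setminus U'$.
\end{enumerate}
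\end{lemma}

\begin{proof}
In (i) she keeps her winning strategies. For (ii), let $U_x$ be the set of
vertices from which the opponent cannot force a visit to $x\in U$. It does not
contain $x$, it is empty or a subarena, and no edge of the opponent leaves it. If
Player~$w$ wins from some vertex of some $H[U_x]$, take for $U'$ the set of all
vertices from which she wins in $H[U_x]$.

Otherwise the opponent wins on every non-empty $H[U_x]$. He then takes the
vertices $x\in U$ as targets in cyclic order. While the token is in $U_x$ he
follows a winning strategy for $H[U_x]$. Once it is outside $U_x$, he forces a
visit to $x$ and passes to the next target. Either the play eventually stays in
one $U_x$, or it visits all of $U$ infinitely often. He wins in both cases, a
contradiction.
\end{proof}

\subsection{Referees}

A \emph{referee} is a rule that, after each finite prefix of a play, either lets
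the play continue or stops it with a \emph{verdict}. A verdict is either a
player, who then wins, or a set of vertices, in which case the player for whom
this set is good wins. The referee is \emph{sound} if, in every Muller game, he
stops every play and the winner of the Muller game has a winning strategy in the
resulting finite game. This is the notion of soundness of~\cite{FZ12}. His
\emph{duration} is the maximal number of moves that he allows in a game with at
most $n$ vertices, as a function of $n$.

A referee is \emph{blind} if his decisions depend only on the sequence of visited
vertices. He is \emph{owner-aware} if they may also depend on the owners of these
vertices, and \emph{condition-aware} if they may instead also depend on $\F$.

\begin{example}
The \emph{score} of a set $S$ after a finite path is the largest $k$ such that
the path ends with $k$ consecutive blocks, each of which visits exactly the
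vertices of $S$. The referee of~\cite{FZ12} stops when some score reaches $3$ and
names that set. He is blind and sound.

One cannot save time by stopping at score $2$. Take the edges $a\to b$,
$b\to c$, $b\to d$, $c\to a$, $c\to d$, $d\to b$, $d\to c$, and let Player~0 own
only $c$. Let $\F$ consist of $\{b,d\}$ and all supersets of $\{a,d\}$. Player~0
wins from $a$ by alternating her choices at $c$. However, Player~1 can force the
play to begin with $abcabc$ or with $abcdbdc$. The first set to reach score $2$
is then $\{a,b,c\}$ or $\{b,c,d\}$, and neither belongs to $\F$.
\end{example}

\section{A blind referee can stop after subexponentially many moves}
\label{sec:upper}

Our first main result is the following.

\begin{theorem}\label{thm:upper}
There is a sound blind referee of duration at most $(n+1)^{3\sqrt n+5}$ whose
verdict is always a set of vertices.
\end{theorem}

The referee would like to apply Lemma~\ref{lem:traps}(ii) repeatedly, asking the
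winner each time for the smaller subarena. He does not know which vertices are
hers, so he has to ask all of them, and the opponent may keep the token away from
some. In that case the referee starts a second inquiry, in the part of the arena
where the token is being kept, and so on recursively. To keep this recursion
shallow, each vertex answers in advance for all the sets that lack fewer than
about $\sqrt n$ vertices. Every level of the recursion then removes about
$\sqrt n$ vertices.

Section~\ref{sec:instr} explains how the referee obtains answers.
Sections~\ref{sec:constr} and~\ref{sec:correct} prove Theorem~\ref{thm:upper},
and Section~\ref{sec:more} treats referees who know more.

\subsection{Moves can be used as messages}\label{sec:instr}

\textbf{Instructions.}
The referee maintains the graph $G$ of the vertices and edges seen so far. He
regards each vertex of $G$ as \emph{fresh}, \emph{trusted} or \emph{marked}, and
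a vertex is fresh when it is first seen. When the token is on a trusted vertex,
he issues an \emph{instruction} of one of two kinds.
\begin{itemize}
\item An \emph{order} specifies one successor in $G$.
\item A \emph{question} specifies the first two successors in $G$, which stand
for the answers $0$ and $1$.
\end{itemize}
A move \emph{complies} if it goes to a specified successor. Instructions are
determined by the play so far, so the players can work them out for themselves.
They add no communication to the game and forbid no move. Only a trusted vertex
with at least two successors in $G$ can be asked a question, and we call such a
vertex a \emph{speaker}.

\textbf{Phases.}
After a move from a vertex $v$, the referee makes the following updates.
\begin{itemize}
\item If the edge is new, it is added to $G$, together with its endpoint.
\item If $v$ is fresh and the edge is not new, $v$ becomes trusted.
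\item If $v$ is trusted and the move does not comply, $v$ becomes marked.
\end{itemize}
A move that causes an update ends the current \emph{phase}. In particular, every
move from a fresh vertex does. There are at most $n^2$ edges, and each vertex
changes status at most twice, so there are at most $(n+1)^2$ phases. Within a
phase, $G$ and the statuses are fixed. For the rest of this section, successors
and subarenas refer to $G$ unless stated otherwise, and $V_G$ is the vertex set
of $G$.

\textbf{Attractors.}
Let $X\subseteq U\subseteq V_G$, and suppose that every vertex of $U\setminus X$
is trusted or marked and has a successor in $U$. The set $\Attr_U(X)$ is obtained
from $X$ by adding, one at a time and for as long as possible, the first vertex
of $U$ that is
\begin{itemize}
\item trusted, with some successor already in the set, or
\item marked, with all its successors in $U$ already in the set.
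\end{itemize}
The complement $U\setminus\Attr_U(X)$ is empty or a subarena, and its trusted
vertices have no successor in $\Attr_U(X)$. To \emph{steer} a trusted vertex that
was added to an attractor is to order it to a successor that was in the set
before it.

\textbf{The faithful strategy.}
Fix a Muller game with arena $A$. Let Player~$w$ be its winner and $W$ the set of
vertices from which she wins. From now on, ``good'' means good for her. A
subarena $U$ of $G$ is \emph{safe} if she wins on $G[U]$. For each safe $U$ that
is not good, she fixes a set $P(U)\subsetneq U$ given by
Lemma~\ref{lem:traps}(ii) for $H=G[U]$. For all other sets she puts
$P(U)=\emptyset$. The referee's questions will concern these sets.

Her \emph{faithful strategy} is as follows. If the current vertex has an edge of
$A$ that leads into $W$ and is not yet in $G$, she takes it. Otherwise, at a
fresh vertex she takes any edge into $W$, and at a trusted vertex she complies,
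answering questions truthfully.

\begin{lemma}\label{lem:faithful}
If Player~$w$ plays faithfully, the following hold at all times.
\begin{enumerate}
\item[(i)] None of her vertices is marked.
\item[(ii)] Let $U$ be a subarena without fresh vertices, such that no trusted
vertex of $U$ has a successor outside $U$. Then $U$ is safe.
\item[(iii)] If $U$ is a safe subarena without fresh vertices and $X\subseteq U$,
then $U\setminus\Attr_U(X)$ is empty or safe.
\end{enumerate}
\end{lemma}

\begin{proof}
The play stays in $W$: the opponent cannot leave $W$, and instructions specify
only vertices that were already visited. A vertex of Player~$w$ becomes trusted
only when all its edges into $W$ are in $G$. From then on she always complies
there, which gives (i). In (ii), her vertices in $U$ are trusted, so they have
the same successors in $G[U]$ as in $A[W]$, and Lemma~\ref{lem:traps}(i) applies.
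The same lemma gives (iii), because her vertices in $U\setminus\Attr_U(X)$ are
trusted and so have no successor in $\Attr_U(X)$.
\end{proof}

\subsection{The construction}\label{sec:constr}

Fix a phase. Put $t=\lceil\sqrt{|V_G|}\,\rceil$, let $Z$ be the set of fresh
vertices, and let $R=V_G\setminus\Attr_{V_G}(Z)$. During the phase the referee
maintains a tree, which he discards when the phase ends.

\textbf{Nodes.}
Each node is labelled by a subarena $S\subseteq R$. At this node, each speaker
$v\in S$ has to deliver a \emph{table}. The table lists a set
$P_v(U)\subseteq V_G$ for every $U\subseteq S$ with $|S\setminus U|<t$, in the
standard order and using $|V_G|$ bits per entry. A truthful table has
$P_v(U)=P(U)$. The node stores the bits received so far, and it has none when it
is created. A speaker of $S$ is \emph{awaited} at the node until its table is
complete. We write $X$ for the set of awaited speakers.

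\textbf{Approval.}
Let $U\subseteq S\setminus X$ be a subarena with $|S\setminus U|<t$. A subarena
$U'\subsetneq U$ is \emph{approved in $U$} if
\begin{equation}\label{eq:approved}\tag{$\star$}
\text{every $v\in U'$ with a successor in $U\setminus U'$ is trusted and has }
P_v(U)=U'.
\end{equation}
The referee can check this. Such a vertex $v$ has one successor in $U'$ and
another outside $U'$. If it is trusted, it is therefore a speaker, and its table
is complete because $v\notin X$.

\textbf{Expansion.}
To \emph{expand} a node labelled $S$, the referee deletes all its descendants and
puts $U_1=S\setminus\Attr_S(X)$. Then, for $i=1,2,\dots$ and as long as
$U_i\neq\emptyset$, he does the following.
\begin{enumerate}
\item He starts with $U=U_i$. While $|S\setminus U|<t$, he replaces $U$ by the
first subarena approved in $U$. If there is none, he \emph{stops the play with
verdict $U$}.
\item He calls the resulting set $S_i$, creates a child labelled $S_i$, and
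expands it.
\item He puts $U_{i+1}=U_i\setminus\Attr_{U_i}(S_i)$.
\end{enumerate}
The labels of the children are non-empty and disjoint, and they satisfy
$|S_i|\le|S|-t$. In particular the procedure terminates.

At the start of the phase, if $R\neq\emptyset$, the referee creates a root
labelled $R$ and expands it. Whenever a table is completed at a node, he expands
this node again.

\textbf{Choice of instructions.}
Suppose that the token is on a trusted vertex $v$. If $v\notin R$, it is steered
in $\Attr_{V_G}(Z)$. Otherwise, consider the deepest node whose label contains
$v$. If $v$ is awaited there, it is asked for the next bit of its table at this
node. If not, $v$ was added to one of the attractors $\Attr_S(X)$ or
$\Attr_{U_i}(S_i)$ in the latest expansion of this node, and it is steered in
that attractor.

This defines a blind referee. He does not even use the number $n$.

\subsection{Proof of correctness}\label{sec:correct}

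\begin{lemma}\label{lem:verdict}
If Player~$w$ plays faithfully, every verdict is good.
\end{lemma}

\begin{proof}
We first show that a subarena $U'$ approved in a safe subarena $U$ is safe.
Suppose that some vertex of Player~$w$ in $U'$ has a successor in
$U\setminus U'$. Then $U'=P(U)$ by~\eqref{eq:approved} and truthfulness, and a
non-empty $P(U)$ is safe by its definition. If there is no such vertex,
Lemma~\ref{lem:traps}(i) applies.

The label of the root is safe by Lemma~\ref{lem:faithful}(ii). By the previous
paragraph and Lemma~\ref{lem:faithful}(iii), all the non-empty sets $U_i$, $U$
and $S_i$ met in the expansion of a safe label are safe. Hence a verdict $U$ is
safe.

Suppose that it is not good. Then $P(U)$ is a subarena strictly contained in $U$.
Every $v\in P(U)$ with a successor in $U\setminus P(U)$ belongs to Player~$w$. It
is therefore trusted, and $P_v(U)=P(U)$. So $P(U)$ is approved in $U$, and the
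referee would not have stopped.
\end{proof}

The next two lemmas hold whatever the players do.

\begin{lemma}\label{lem:descent}
Among any $n$ consecutive moves, at least one answers a question or ends a phase.
\end{lemma}

\begin{proof}
Consider a sequence of moves none of which answers a question or ends a phase.
The tree does not change during these moves. Each of them either obeys an order
or follows an edge of $G$ from a marked vertex. We list the vertices of $G$ so
that every such move leads to an earlier vertex. The sequence then has at most
$n-1$ moves.

For a node labelled $S$, define the list $L(S)$ recursively as
\[
\Attr_S(X),\quad L(S_1),\quad \Attr_{U_1}(S_1)\setminus S_1,\quad
L(S_2),\quad \Attr_{U_2}(S_2)\setminus S_2,\quad\dots,
\]
where each attractor is listed in the order of its construction. The full list is
$\Attr_{V_G}(Z)$, followed by $L(R)$ if $R\neq\emptyset$. An order leads to an
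earlier vertex by the definition of steering.

For marked vertices, we claim that if $S$ is a label and $v\in S$ is marked, then
every successor of $v$ outside $S$ precedes all of $S$. This is clear for the
root. Consider a child $S_i$ of $S$ and a marked $v\in S_i$. The set $S_i$ was
obtained from $U_i$ by a sequence of approvals, so by~\eqref{eq:approved} $v$ has
no successor in $U_i\setminus S_i$. A successor of $v$ outside $S_i$ thus lies in
$S\setminus U_i$ or outside $S$. In the first case it precedes $S_i$ by the
definition of $L(S)$, and in the second case by induction. This proves the claim.

Now let $v$ be any marked vertex. If $v\notin R$, all its successors entered
$\Attr_{V_G}(Z)$ before it. Otherwise let $S$ be the deepest label containing
$v$. Then $v$ was added to an attractor computed inside a set $U$, which is $S$
or some $U_i$. The successors of $v$ in $U$ entered this attractor before $v$.
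Those in $S\setminus U$ precede all of $U$, and those outside $S$ precede all of
$S$ by the claim.
\end{proof}

\begin{lemma}\label{lem:count}
At most $n^2(n+1)^{3\sqrt n}$ questions are answered during a phase.
\end{lemma}

\begin{proof}
A node at depth $j$ has a non-empty label of size at most $|V_G|-jt$, so
$j<\sqrt n$. A node is expanded once when it is created and once for each table
completed at it, hence at most $n+1$ times. Each expansion creates at most $n$
children. The number of nodes ever created during the phase is therefore at most
\[
\sum_{0\le j<\sqrt n}(n^2+n)^j\;\le\;(n^2+n+1)^{\sqrt n}\;\le\;(n+1)^{2\sqrt n}.
\]
A node receives at most $n$ tables. Each has at most
$(n+1)^{t-1}\le(n+1)^{\sqrt n}$ entries, of at most $n$ bits each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:descent} and~\ref{lem:count}, a phase has at most
$n\bigl(n^2(n+1)^{3\sqrt n}+1\bigr)\le(n+1)^{3\sqrt n+3}$ moves. There are at
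most $(n+1)^2$ phases, so every play is stopped within $(n+1)^{3\sqrt n+5}$
moves. By Lemma~\ref{lem:verdict}, the faithful strategy wins the finite game for
the winner of the Muller game.
\end{proof}

\subsection{Referees who know more}\label{sec:more}

Both referees below use the instructions, the updates and the faithful strategy
of Section~\ref{sec:instr}. Neither needs a recursion.

\begin{proposition}\label{prop:owners}
There is a sound owner-aware referee of duration $O(n^3)$.
\end{proposition}

\begin{proof}
If a move does not comply, the referee stops the play and declares that the
player who made it has lost. This never harms a faithful player, and it means
that no vertex is ever marked.

As long as a fresh vertex is reachable in $G$ from the token, he orders the token
along a shortest path to a nearest one and waits for the next move. This takes at
most $n$ moves. It adds an edge or makes a vertex trusted, so it happens at most
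$n^2+n$ times. When no fresh vertex is reachable, he orders the token into a
strongly connected component $K$ of $G$ that no edge of $G$ leaves. Under
faithful play, $K$ is safe by Lemma~\ref{lem:faithful}(ii).

From now on he can obtain one bit in at most $n$ moves from any player who owns a
speaker in $K$. He starts with $U=K$ and repeats the following. He asks each such
player for the set $P(U)$, and records the reply as $P_v(U)$ for all the speakers
$v\in K$ of that player. If some subarena $U'\subsetneq U$
satisfies~\eqref{eq:approved}, he replaces $U$ by the first one. Otherwise he
stops with verdict $U$. There are at most $n$ repetitions, of at most $2n^2$
moves each. Under faithful play, $U$ remains safe and the verdict is good, by the
first and last paragraphs of the proof of Lemma~\ref{lem:verdict}.
\end{proof}

\begin{proposition}\label{prop:condition}
There is a sound condition-aware referee of duration $O(n^4)$.
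\end{proposition}

\begin{proof}
In each phase the referee has a single question for each speaker: which player
owns it? Let $X$ consist of the fresh vertices and of the speakers that have not
yet answered in this phase. As long as $\Attr_{V_G}(X)=V_G$, he questions the
speakers in $X$ and steers the other trusted vertices. Within $n$ moves he then
gets an answer or the phase ends. There are at most $(n+1)^2$ phases, of at most
$n(n+1)$ moves each.

As soon as $U=V_G\setminus\Attr_{V_G}(X)$ is non-empty, he stops the play. He
assigns each speaker of $U$ to the player it has named, and the other vertices of
$U$ to Player~0. He solves the resulting Muller game on $G[U]$ from its first
vertex and gives its winner as the verdict. Under faithful play, $U$ is safe by
Lemma~\ref{lem:faithful}(ii). Moreover, every vertex of Player~$w$ with two
successors in $U$ is a speaker that has answered truthfully. So she can still use
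her winning strategy in the referee's game, and the verdict is Player~$w$.
\end{proof}

\section{Blind referees need $2^{\Omega(\sqrt n)}$ moves}\label{sec:lower}

We now show that the square root in Theorem~\ref{thm:upper} is the right
exponent.

\begin{theorem}\label{thm:lower}
For $n\ge900$, every sound blind referee has duration at least
$2^{\sqrt n/10-3}$. This remains true if his decisions may depend on the
underlying graph of the arena.
\end{theorem}

The proof uses many games on a single graph. In each of them, the winner makes
choices only in one small part of the graph. We build one play that follows a
winning strategy in many of these games simultaneously. The referee cannot tell
the games apart, so his verdict has to be right in all of them. This forces the
verdict to record a chain of values, each of which is determined by the previous
ones through a table known to one part of the graph. We schedule the visits to
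these parts so that no such chain can be completed.

Put $h=\lfloor\sqrt n/10\rfloor-2\ge1$ and $m=4h+8$.

\medskip\noindent\textbf{The graph.}
A \emph{register} consists of \emph{choice vertices} $z_1,\dots,z_m$ and of
vertices $z_j^0,z_j^1$ for $1\le j\le m$. There are edges from $z_j$ to $z_j^0$
and $z_j^1$, and from both of these to $z_{j+1}$ if $j<m$. Its entrance is $z_1$
and its exits are $z_m^0$ and $z_m^1$. A path through the register \emph{writes}
a word of $\{0,1\}^m$. Registers are put in series by linking the exits of each
to the entrance of the next.

There are \emph{layers} $1,\dots,h+1$ and \emph{steps} $1,\dots,2h+1$. Step $s$
belongs to layer $\lambda(s)=\min(s,2h+2-s)$, so that the successive steps belong
to the layers
\[
1,\;2,\;\dots,\;h,\;h+1,\;h,\;\dots,\;2,\;1 .
\]
For each step $s$ and each $b\in\{0,1\}$ there are two registers, $p_{s,b}$ and
$c_{s,b}$. They are arranged as follows.
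\begin{itemize}
\item Layer $i$ has two \emph{agents}, $(i,0)$ and $(i,1)$. Agent $(i,b)$
consists of the one or two registers $p_{s,b}$ with $\lambda(s)=i$, in series.
\item The \emph{scribe} consists of all the registers $c_{s,b}$, in series.
\item Layer $i$ has a vertex $x_i$, with edges to the entrances of its two
agents. The exits of these agents lead to $x_{i+1}$ if $i\le h$, and to the
entrance of the scribe if $i=h+1$. The exits of the scribe lead to $x_1$.
\end{itemize}
The initial vertex is $x_1$. A play is a sequence of \emph{rounds}, each of which
visits one agent in every layer and then the scribe. The number of vertices is
\[
h+1+12m(2h+1)=96h^2+241h+97\le100(h+2)^2\le n .
\]

\noindent\textbf{The games.}
Let $S$ be a set of vertices. An agent is \emph{present} in $S$ if $S$ contains
its entrance. A register is \emph{stable} in $S$, with value $y\in\{0,1\}^m$, if
for every $j$ the set $S$ contains $z_j^{y_j}$ and does not contain
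$z_j^{1-y_j}$. A \emph{history for step $s$} is a word of length $2m(s-1)$. If
the registers $c_{1,0},c_{1,1},\dots,c_{s-1,0},c_{s-1,1}$ are all stable in $S$,
we call the concatenation of their values the \emph{history of $S$ for step $s$}.
For $s=1$ it is the empty word.

In the \emph{scribe's game}, Player~1 owns the choice vertices of the scribe and
Player~0 owns everything else. A set $S$ is good for Player~1 if and only if:
\begin{enumerate}
\item[(S1)] in every layer, at least one agent is present in $S$; and
\item[(S2)] for every step $s$, if $p_{s,b}$ is stable for each present agent
$(\lambda(s),b)$, then $c_{s,0}$ and $c_{s,1}$ are stable, and $c_{s,b}$ has the
same value as $p_{s,b}$ for each present agent $(\lambda(s),b)$.
\end{enumerate}

For an agent $u=(i,b)$, let $D_u$ be the set of all histories for the steps $s$
with $\lambda(s)=i$. A \emph{table} for $u$ is a function
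$\varphi\colon D_u\to\{0,1\}^m$. In the \emph{game of $(u,\varphi)$}, Player~0
owns the choice vertices of $u$ and Player~1 owns everything else. A set $S$ is
good for Player~0 if and only if:
\begin{enumerate}
\item[(A)] whenever $u$ is present in $S$, $\lambda(s)=i$, and $S$ has a history
$H$ for step $s$, the register $p_{s,b}$ is stable with value $\varphi(H)$.
\end{enumerate}

\begin{lemma}\label{lem:winners}
Player~1 wins the scribe's game, and Player~0 wins the game of every
$(u,\varphi)$.
\end{lemma}

\begin{proof}
The \emph{content} of a register is the word last written in it, or $0^m$ if it
has not been visited. In a play $\rho$, a register that is visited infinitely
often is stable in $\Inf(\rho)$ exactly when its content is eventually constant,
and this constant is then its value. The content of a register visited finitely
often is also eventually constant.

In the scribe's game, Player~1 always writes in $c_{s,b}$ the content of
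$p_{s,b}$. Condition (S1) holds in every play. Under the hypothesis of (S2), the
contents of $p_{s,0}$ and $p_{s,1}$ are both eventually constant, which gives its
conclusion.

In the game of $(u,\varphi)$, Player~0 always writes $\varphi(H')$ in $p_{s,b}$,
where $H'$ is the concatenation of the contents of $c_{1,0},\dots,c_{s-1,1}$. If
$\Inf(\rho)$ has a history $H$ for step $s$, then eventually $H'=H$. This
gives~(A).
\end{proof}

Suppose now that some sound referee as in Theorem~\ref{thm:lower} has duration
less than $2^h$. By Lemma~\ref{lem:winners}, Player~1 has a winning strategy
$\tau$ in the finite version of the scribe's game, and Player~0 has a winning
strategy $\sigma_{u,\varphi}$ in the finite version of the game of each
$(u,\varphi)$. Extend these strategies arbitrarily to the paths that continue
after the referee has stopped.

\medskip\noindent\textbf{The play.}
We construct a path of $2^h$ rounds. The rounds are indexed by the words
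$r\in\{0,1\}^h$ in lexicographic order. Round $r$ visits the agents
$(1,r_1),\dots,(h,r_h)$ and $(h+1,0)$, so there are $N=(h+1)2^h$ visits to agents
in total. In the scribe, the path follows $\tau$.

To choose the moves inside the agents, we maintain three objects for each agent
$u$: a set $\Phi_u$ of tables, a set $Q_u\subseteq D_u$ of \emph{pinned}
histories, and a set of \emph{forbidden} pairs $(H,y)\in D_u\times\{0,1\}^m$.
Initially $\Phi_u$ contains all the tables and the other two sets are empty.
Between visits the following invariant holds.
\begin{quote}
(I) The set $\Phi_u$ is non-empty, and its tables agree on $Q_u$. For every
$H\in D_u\setminus Q_u$ and every $y$, at most a fraction $2^{-m/2}$ of them
satisfy $\varphi(H)=y$.
\end{quote}
At each visit to $u$ we perform three operations.
\begin{enumerate}
\item Remove from $\Phi_u$ every table such that $\varphi(H)=y$ for some pair
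$(H,y)$ that is forbidden for $u$ and has $H\notin Q_u$.

\item For each $\varphi\in\Phi_u$, the strategy $\sigma_{u,\varphi}$ determines,
from the path built so far, the at most $2m$ bits to be written during this
visit. Write the most frequent outcome, and keep only the tables that produce it.

\item While there are $H\in D_u\setminus Q_u$ and $y$ such that more than a
fraction $2^{-m/2}$ of $\Phi_u$ satisfies $\varphi(H)=y$, keep only these tables
and add $H$ to $Q_u$.
\end{enumerate}
Whenever an agent pins a history $Hy_0y_1$ for a step $s+1\ge2$, where
$y_0,y_1\in\{0,1\}^m$, the pair $(H,y_b)$ becomes forbidden for the agent
$(\lambda(s),b)$, for $b=0$ and $b=1$.

\begin{lemma}\label{lem:density}
Operation~1 never removes more than half of $\Phi_u$. Consequently the
construction can be carried out, and it preserves (I).
\end{lemma}

\begin{proof}
We use induction on the visits. Consider the density
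\[
\delta_u=|\Phi_u|\cdot2^{-m|D_u\setminus Q_u|}.
\]
It is initially $1$, and it never exceeds $1$ because the tables of $\Phi_u$
agree on $Q_u$. At each earlier visit to $u$, operations~1 and~2 divided
$\delta_u$ by at most $2^{2m+1}$. Each pinning multiplied it by more than
$2^{-m/2}\cdot2^m=2^{m/2}$. After $j$ visits to $u$ we therefore have
$|Q_u|\le j(2m+1)/(m/2)\le5j$.

It follows that at most $5N$ histories have been pinned so far, by all the agents
together. Each pinning forbids at most one pair for any given agent. By (I), the
fraction removed by operation~1 at the current visit is thus at most
\[
5N\cdot2^{-m/2}=\frac{5(h+1)2^h}{2^{2h+4}}\le\frac5{16}.
\]
Operations~2 and~3 leave $\Phi_u$ non-empty, and operation~3 restores (I).
\end{proof}

From now on, $\Phi_u$ and $Q_u$ denote the final sets. The path is consistent
with $\tau$, and with $\sigma_{u,\varphi}$ for every agent $u$ and every
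$\varphi\in\Phi_u$. The referee stops on some prefix of it, and he gives the same
verdict in all these games. The verdict is not Player~0, because $\tau$ is
winning. It is not Player~1, because the strategies $\sigma_{u,\varphi}$ are
winning. So it is a set $S$ that satisfies (S1), (S2), and (A) for every agent
$u$ and every $\varphi\in\Phi_u$.

By (S1) we can choose in each layer $i$ an agent $a_i$ that is present in $S$.
Put $u_s=a_{\lambda(s)}$.

\begin{lemma}\label{lem:chain}
There are visits $T_1,\dots,T_{2h+1}$, occurring in this order in the path, such
that $T_s$ is a visit to $u_s$.
\end{lemma}

\begin{proof}
Suppose that $S$ has a history for step $s$, as it does for $s=1$. By (A), the
register $p_{s,b}$ is stable for every present agent $(\lambda(s),b)$. By (S2),
the registers $c_{s,0}$ and $c_{s,1}$ are then stable. By induction, $S$ has a
history $H_s$ for every step $s$.

Write $u_s=(\lambda(s),b)$. By (A), every $\varphi\in\Phi_{u_s}$ maps $H_s$ to
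the value of $p_{s,b}$ in $S$. By (I), the history $H_s$ is therefore pinned by
$u_s$. Let $T_s$ be the visit at which this happened.

For $s\le2h$ we have $H_{s+1}=H_sy_0y_1$, and (S2) gives $\varphi(H_s)=y_b$ for
all $\varphi\in\Phi_{u_s}$. The visits $T_s$ and $T_{s+1}$ are distinct, since
they take place in different layers. Suppose that $T_{s+1}$ came first. At the
start of $T_s$, the pair $(H_s,y_b)$ would be forbidden for $u_s$, and $H_s$
would not yet be pinned. Operation~1 would then remove every table with
$\varphi(H_s)=y_b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show by induction on $i\le h$ that the indices of the rounds containing $T_i$
and $T_{2h+2-i}$ agree on their first $i$ bits. Both are visits to $a_i$, so the
indices agree on bit $i$. For $i>1$, both visits lie between $T_{i-1}$ and
$T_{2h+3-i}$, whose indices share their first $i-1$ bits. As the rounds are in
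lexicographic order, all the indices in between share these bits too.

For $i=h$ we find that $T_h$ and $T_{h+2}$ lie in the same round. They are two
distinct visits to $a_h$, whereas a round visits an agent at most once. This
contradiction shows that the duration is at least
$2^h\ge2^{\sqrt n/10-3}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The number of moves needed to decide a Muller game with $n$ vertices depends on
what the referee knows.
\begin{itemize}
\item If he sees only the play, the optimal duration is $2^{n^{1/2+o(1)}}$. The
lower bound persists when he is also given the graph.
\item If he also sees who owns the vertices, $O(n^3)$ moves suffice.
\item If instead he knows the winning condition, $O(n^4)$ moves suffice.
\end{itemize}
The factor $\log n$ between the exponents in Theorems~\ref{thm:upper}
and~\ref{thm:lower} remains open, and we have not tried to optimise the two
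polynomial bounds. The improvement over scores is asymptotic: the bound of
Theorem~\ref{thm:upper} drops below $3^n$ only for arenas with several hundred
vertices, and scores are much easier to keep by hand.

\end{document}
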